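\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newtheorem{thmint}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\gal}{\textnormal{Gal}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}

\begin{document}

\title[On conjugates of PAC extensions]{On conjugates of pseudo
algebraically closed extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bary-Soroker says that the conjugates of a proper
separable algebraic Pseudo Algebraically Closed (PAC) extension
generate the separable closure. We give a short proof that uses only
Lagrange interpolation and basic Galois theory. The definition of a
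PAC extension is applied once, to an open subset of an affine space.
The proof also shows that two conjugates already suffice.
\end{abstract}
\maketitle

\section{Introduction and Results}
This note gives a direct proof of the main theorem of
\cite{BarySoroker2009}. We first recall the theorem and its history,
and then compare the present method with the earlier ones.

\subsection{PAC Extensions}
Following Jarden and Razon \cite{JardenRazon1994}, a field extension
$K/K_0$ is said to be \textbf{PAC} if the following holds. Whenever
$V$ is an absolutely irreducible $K$-variety of dimension $r\geq 1$
and $\nu\colon V\to \bbA^r$ is a dominating separable rational map
over $K$, some point of $V(K)$ is mapped by $\nu$ into $K_0^r$. Such
extensions are abundant: if $K_0$ is countable and Hilbertian, then
the fixed field of finitely many random elements of its absolute
Galois group is almost surely PAC over $K_0$
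\cite{JardenRazon1994}, Proposition~3.1.

\subsection{The Galois Closure}
In \cite{JardenRazon1994} Jarden and Razon exhibit Galois extensions
of $\bbQ$ that are PAC fields without being PAC over any number field.
In \cite{Jarden2006} Jarden rules out all Galois PAC extensions of a
number field other than its algebraic closure, by means of Neukirch's
characterization of $p$-adically closed fields. Bary-Soroker and
Jarden \cite{BarySorokerJarden} treat finitely generated fields,
relying on the theorems of Faltings and Grauert-Manin. Finally, in
\cite{BarySoroker2009} Bary-Soroker removes every assumption on the
base field:

\begin{thmint}[Bary-Soroker {\cite{BarySoroker2009}, Theorem~1}]
\label{thm:closure}
If $K/K_0$ is a separable algebraic PAC extension and $K\neq K_0$,
then its Galois closure is the separable closure $K_{0s}$. In
particular, a Galois PAC extension $K/K_0$ satisfies $K=K_0$ or
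$K=K_s$.
\end{thmint}

We derive this from a sharper statement, in which $K/K_0$ need not be
algebraic.

\begin{thmint}\label{thm:two}
Let $K/K_0$ be a PAC extension and let $\sigma\colon K\to K_s$ be a
$K_0$-embedding other than the inclusion. Then $K\cdot\sigma(K)=K_s$.
\end{thmint}

We have not seen Theorem~\ref{thm:two} stated elsewhere. Its group
theoretic form (Corollary~\ref{cor:malnormal}) has a known analog for
projective group structures, see \cite{HaranJardenPop}, Section~4.

\subsection{Interpolation}
The proof in \cite{BarySoroker2009} has two steps. The Galois case is
deduced from a lifting property for double embedding problems, which
is developed in that paper, together with Haran's realization of
wreath products \cite{Haran1999}. The general case is then reduced to
the Galois case by Razon's splitting theorem \cite{Razon2000} and a
base change lemma of \cite{JardenRazon1994}. The same two steps appear
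in \cite{BarySorokerThesis}, Section~4.2. A group theoretic
counterpart is proved in \cite{BarySorokerPairs}; it yields
Theorem~\ref{thm:closure} when $K_0$ is itself a PAC field. We know of
no other proof.

Our proof needs none of these results, and it has no separate Galois
case. Take $c\in K$ with $d=\sigma(c)\neq c$ and a finite Galois
extension $L/K$ containing $d$. By interpolation we find
$P\in K_0[T,X]$ such that $P(c,X)$ has all its roots in $K$, while a
root of $P(d,X)$ generates $L$ over $K$. As $\sigma$ carries the first
polynomial to the second, that root lies in $\sigma(K)$.

The ingredients have precedents. The plan is modeled on the classical
proof of F.~K.~Schmidt's theorem on fields with two independent
Henselian valuations, in which a single polynomial approximates both a
split polynomial and an irreducible one; see \cite{Schmidt1933} and
\cite{EnglerPrestel}, Section~4.4. The idea of applying the PAC
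condition to the general polynomial of degree $n$ is Razon's
\cite{Razon2000}. The conjugate linear forms used below are the usual
coordinates of Weil's restriction of scalars. They also underlie
Haran's construction, and $P$ may be viewed as an explicit substitute
for the wreath product in \cite{BarySoroker2009}. What we add is the
interpolation at $c$ and at all the $K$-conjugates of $d$. It allows
$d\notin K$, which makes the reduction to the Galois case unnecessary.
Moreover, its parameter space is an affine space, so there is no
irreducibility to prove.

\section{Preliminaries}
We write $K_s$ for a fixed separable closure of a field $K$ and put
$\gal(K)=\gal(K_s/K)$. The PAC condition will be used only in the
following special case.

\begin{lemma}\label{lem:affine}
Let $K/K_0$ be a PAC extension, let $\bfx=(x_1,\ldots,x_r)$ be
variables, $r\geq 1$, and let $a_1,\ldots,a_r,\Delta\in K[\bfx]$.
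Assume that $K(\bfx)/K(\bfa)$ is separable algebraic and that
$\Delta\neq 0$. Then there is a point of $K^r$ at which every $a_i$
takes a value in $K_0$ and $\Delta$ does not vanish.
\end{lemma}

\begin{proof}
The open subset $V=\{\Delta\neq 0\}$ of $\bbA^r$ is an absolutely
irreducible affine $K$-variety of dimension $r$. Since $K(\bfa)$ has
transcendence degree $r$ over $K$, the map $\bfa\colon V\to\bbA^r$ is
dominating. It is separable by assumption, so the definition applies.
\end{proof}

\section{The Interpolation Property}
In this section we construct the polynomial $P$.

\begin{proposition}[The interpolation property]\label{prop:interpolation}
Let $K/K_0$ be a PAC extension, let $L/K$ be a finite Galois
extension, and let $c\in K$ and $d\in L$ be distinct. Then there
exists $P\in K_0[T,X]$, monic in $X$, such that
\begin{enumerate}
\item $P(c,X)$ is a product of linear factors over $K$;
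\item $P(d,X)$ has a root $z$ with $K(z)=L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G=\gal(L/K)$, $m=[K(d):K]$, and $n=[L:K(d)]$. Let $d_0=c$ and let
$d_1=d,d_2,\ldots,d_m$ be the conjugates of $d$ over $K$. These $m+1$
elements are distinct, because $G$ fixes $c$ and $c\neq d$.

\smallskip
\textbf{Step A.} \textit{Interpolation with variable roots.}
Let $\bfy=(y_1,\ldots,y_n)$ and $\bfu=(u_1,\ldots,u_{mn})$ be
variables, and let $G$ act on polynomials over $L$ through their
coefficients. Choose a basis $w_1,\ldots,w_{mn}$ of $L/K$ and set
\[
z_g=\sum_{k=1}^{mn} g(w_k)\,u_k,\qquad g\in G.
\]
Then $h(z_g)=z_{hg}$ for $h\in G$. By the linear independence of field
automorphisms, the matrix $(g(w_k))$ is invertible. Hence the $z_g$
are distinct, and they generate $L(\bfu)$ over $L$. The polynomials
\[
f_0(X)=\prod_{i=1}^n (X-y_i),\qquad
f_j(X)=\prod_{\substack{g\in G\\ g(d)=d_j}}(X-z_g)\quad (1\leq j\leq m)
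\]
are monic of degree $n$. Lagrange's formula
\[
F(T,X)=\sum_{j=0}^m f_j(X)
\prod_{\substack{0\leq l\leq m\\ l\neq j}}\frac{T-d_l}{d_j-d_l}
\]
defines a polynomial with $F(d_j,X)=f_j(X)$ for $0\leq j\leq m$.

An element of $G$ that maps $d_j$ to $d_l$ also maps $f_j$ to $f_l$.
So $G$ permutes the summands, and $F\in K[\bfy,\bfu][T,X]$. The
coefficient of $X^n$ in $F$ has degree at most $m$ in $T$ and equals
$1$ at $m+1$ points, so it is $1$. Thus
\[
F(T,X)=X^n+\sum_{i=0}^{n-1}\sum_{j=0}^{m}a_{ij}X^iT^j,
\qquad a_{ij}\in K[\bfy,\bfu].
\]
The tuples $\bfa=(a_{ij})$ and $(\bfy,\bfu)$ have the same length,
namely $n(m+1)$.

\smallskip
\textbf{Step B.} \textit{Specialization.}
Each $f_j=F(d_j,X)$ has coefficients in $L(\bfa)$ and has no multiple
root. The roots of $f_0,\ldots,f_m$ generate $L(\bfy,\bfu)$ over $L$.
Hence $L(\bfy,\bfu)$ is separable algebraic over $L(\bfa)$, and
therefore over $K(\bfa)$. The same then holds for its subfield
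$K(\bfy,\bfu)$. Furthermore, the product
$\Delta=\prod_{g\neq h}(z_g-z_h)$, taken over ordered pairs, is
nonzero and $G$-invariant, so it lies in $K[\bfu]$.

By Lemma~\ref{lem:affine} we may substitute elements of $K$ for
$\bfy$ and $\bfu$ so that $F$ becomes a polynomial $P\in K_0[T,X]$ and
$\Delta$ remains nonzero. The identity $F(c,X)=f_0(X)$ gives (a). Let
$z\in L$ be the value of $z_{\mathrm{id}}$. The identity
$F(d,X)=f_1(X)$ gives $P(d,z)=0$. The elements $g(z)$, $g\in G$, are
the values of the $z_g$, and they are distinct since $\Delta$ does not
vanish. Hence $K(z)=L$, which proves (b).
\end{proof}

\section{Conjugates of PAC Extensions}

\subsection{Proof of Theorem~\ref{thm:two}}
Choose $c\in K$ such that $d=\sigma(c)\neq c$. Let $L\subseteq K_s$ be
any finite Galois extension of $K$ that contains $d$, and take $P$ and
$z$ as in Proposition~\ref{prop:interpolation}. Write
$P(c,X)=\prod_i(X-b_i)$ with $b_i\in K$. Since $\sigma$ fixes the
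coefficients of $P$, we get
\[
P(d,X)=\prod_i\bigl(X-\sigma(b_i)\bigr).
\]
So $z=\sigma(b_i)$ for some $i$, and
$L=K(z)\subseteq K\cdot\sigma(K)$. The union of all such $L$ is $K_s$.
\hfill\qed

\subsection{Proof of Theorem~\ref{thm:closure}}
As $K/K_0$ is separable algebraic, $K_s=K_{0s}$. As $K\neq K_0$, some
$\sigma\in\gal(K_0)$ moves an element of $K$. The Galois closure of
$K/K_0$ contains $K\cdot\sigma(K)$, which is $K_{0s}$ by
Theorem~\ref{thm:two}. If $K/K_0$ is Galois, this closure is $K$
itself, so $K=K_s$. \hfill\qed

\subsection{Corollaries of Theorem~\ref{thm:two}}
In terms of groups, Theorem~\ref{thm:closure} says that $\gal(K)$ has
trivial normal core in $\gal(K_0)$. In fact it is malnormal:

\begin{corollary}\label{cor:malnormal}
Let $K/K_0$ be a separable algebraic PAC extension. Then
$\gal(K)\cap\sigma\gal(K)\sigma^{-1}=1$ for every
$\sigma\in\gal(K_0)\smallsetminus\gal(K)$.
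\end{corollary}

\begin{proof}
The intersection fixes $K\cdot\sigma(K)=K_s$ pointwise.
\end{proof}

The assertion about Galois extensions carries over to extensions that
are not algebraic:

\begin{corollary}
Let $K/K_0$ be a PAC extension with $K\neq K_s$. Then the identity is
the only $K_0$-embedding of $K$ into itself.
\end{corollary}

\begin{proof}
Any other embedding $\sigma$ would give $K_s=K\cdot\sigma(K)=K$.
\end{proof}

\end{document}
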